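\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\Q}{\mathbf Q}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Qb}{\overline{\mathbf Q}}
\newcommand{\Qab}{\mathbf Q^{\rm ab}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\rank}{rank}
\newenvironment{stmt}[1]{\par\medskip\noindent{\bf #1.}\ \itshape}{\par\medskip}
\newenvironment{pf}{\par\noindent{\bf Proof.}\ }{\hfill$\square$\par\medskip}

\title{Small points in cyclotomic extensions of algebraic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Amoroso and Dvornicich, the positive heights of cyclotomic
numbers are bounded away from zero. The known extensions of this theorem to
other base fields $K$ impose a finiteness condition on $K$, such as a bound on
a local degree, and their constants depend on it.

We prove a version in which the constant is absolute. Let $K$ be any field of
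algebraic numbers, and adjoin all roots of unity whose order is composed of
primes unramified in $K$. Then every non-zero element of height less than
$1/120$ in the resulting field is a root of unity times an element of $K$.
In particular, such extensions preserve the Bogomolov property. The proof
replaces the customary Frobenius congruence by a bound for the rank of a
commutator in terms of the height of a matrix.

As an application, we show that a number of small height is, up to a root of
unity, unramified at all primes with central inertia group.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
In 2000, Amoroso and Dvornicich [AD] proved that a non-zero element $\alpha$ of
the maximal cyclotomic extension $\Qab$ of $\Q$ is either a root of unity or
satisfies
\[
h(\alpha)\ge \frac{\log 5}{12},
\]
with $h$ the absolute logarithmic Weil height. They also found a cyclotomic
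number of height $(\log 7)/12$. In the terminology of Bombieri and Zannier
[BZ], a field $K\subset\Qb$ has the \emph{Bogomolov property} if
\[
\lambda(K)=\inf\{h(\alpha):\alpha\in K^*,\ h(\alpha)>0\}
\]
is positive. Thus the property survives when we adjoin all roots of unity
to~$\Q$.

The proof rests on two congruences. Let $\zeta_N$ be a root of unity of order
$N$, let $\alpha\in\Z[\zeta_N]$, and let $p$ be an odd prime. If $p$ does not
divide $N$, the Frobenius automorphism $\sigma$ at $p$ satisfies
\[
\sigma\alpha\equiv\alpha^p \bmod p. \tag{1.1}
\]
If $p$ divides $N$, a generator $\tau$ of
$\Gal(\Q(\zeta_N)/\Q(\zeta_{N/p}))$ satisfies
\[
(\tau\alpha)^p\equiv\alpha^p\bmod p. \tag{1.2}
\]
Unless the congruence is an equality, the product formula turns it into a lower
bound for $h(\alpha)$ of order $(\log p)/p$. One of the two congruences is
available for each $p$, so one is free to take $p$ small.

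This freedom is lost over another base field $K$. For $p$ unramified in $K$,
the congruence (1.2) still holds in $K(\zeta_p)$, but the bound it gives tends
to $0$ as $p$ grows. Bounds derived from the relative discriminant, as in the
work of Silverman [SI] and Grizzard [GR], also decay with the degree of the
extension. One cannot fall back on (1.1) at a small prime, since the Frobenius
automorphism now varies with the place. For a number field $K$ of degree $d$,
Amoroso and Zannier [AZ1, AZ2] overcame this difficulty and proved
$\lambda(L)\ge 3^{-d^2-2d-6}$ for all abelian extensions $L$ of $K$. It follows
from the work of Amoroso, David and Zannier [ADZ] that $K\cdot\Qab$ has the
Bogomolov property if $K$ is Galois over $\Q$ with bounded local degrees at some
prime. These results leave open what happens for a general field $K$: can
$K(\zeta_p)$ acquire new elements of smaller and smaller height as $p$ grows?

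We show that for unramified primes the answer is no. For a set $P$ of primes,
let $\mu_P$ be the group of roots of unity whose order has all its prime factors
in~$P$. Our main result, Theorem~4.6, states that if the primes in $P$ are
unramified in $K$, then
\[
h(\alpha)\ge\frac1{120}\qquad\text{for all }
\alpha\in K(\mu_P)^*\setminus K^*\mu_P. \tag{1.3}
\]
Here $K$ may have infinite degree, it need not be Galois over $\Q$, and nothing
is assumed about its local degrees. We know of no earlier positive lower bound
of this kind, even for $K(\zeta_p)$, that is independent of both $K$ and $p$.

The proof treats the conjugates of $\alpha\in K(\zeta_p)$ as the values of a
function $f$ on the \emph{additive} group $\Z/p\Z$, and studies multiplication by
$f$ on the basis of characters of that group. On this basis, translations are
diagonal matrices. In Section~2 we define the height $h(M)$ of an invertible
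matrix $M$, and prove that all diagonal matrices $D$ and $D'$ satisfy
\[
\rank\,[M^{-1}DM,\,D']\le \frac{8\,h(M)}{\log 2}. \tag{1.4}
\]
In Section~3 we deduce that a function whose multiplication matrix has small
height agrees with a multiple of a character on most of the group. Section~4
estimates the height of this matrix for cyclotomic extensions, and obtains (1.3).

Section~5 contains the consequences for the Bogomolov property. It passes from
$K$ to $K(\mu_P)$, and for $K$ unramified outside a set $S$ it holds for
$K\cdot\Qab$ exactly when it holds for $K(\mu_S)$. This falls short of a
determination of all fields $K$ for which $K\cdot\Qab$ has the property, as we
prove no bound at the ramified primes. Section~6 shows that (1.3) can fail for
such primes. In Section~7 we restate the result as a property of a single
algebraic number, without reference to a base field.

\section{The height of a matrix}

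\noindent
Let $F$ be a number field. For a place $v$ of $F$, we denote by $|\cdot|_v$ the
absolute value that extends the usual real or $p$-adic absolute value of $\Q$,
and we put $n_v=[F_v:\Q_v]/[F:\Q]$. The weights $n_v$ above a fixed place of
$\Q$ add up to~$1$. For $\alpha\in F^*$ we have
\[
\sum_v n_v\log|\alpha|_v=0,\qquad
h(\alpha)=\sum_v n_v\log\max(1,|\alpha|_v).
\]

For a matrix $B$ over $F$, let $\|B\|_v$ be its operator norm with respect to the
Euclidean norm if $v$ is infinite, and with respect to the maximum norm if $v$ is
finite. This norm is submultiplicative. It is at least the largest absolute
value of an entry of $B$, with equality for finite $v$. We write $\wedge^kB$ for
the matrix of $k\times k$ minors of $B$, with $\wedge^0B=1$. For
$M\in{\rm GL}_n(F)$ we define
\[
|M|_v=\max_{0\le k\le n}\|{\wedge^k}M\|_v,\qquad
h(M)=\sum_v n_v\log|M|_v. \tag{2.1}
\]
The \emph{height} $h(M)$ is non-negative, and it does not change when $F$ is
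enlarged.

For finite $v$, the number $|M|_v$ is the largest absolute value of a minor of
$M$. By Jacobi's identity, the minors of $M$ are up to sign the minors of
$M^{-1}$ multiplied by $\det M$. For infinite $v$, we have
$|M|_v=\prod_i\max(1,s_i)$, where $s_1,\dots,s_n$ are the singular values of
$M$. In both cases we find
\[
|M|_v=|\det M|_v\cdot|M^{-1}|_v, \tag{2.2}
\]
and the product formula gives $h(M)=h(M^{-1})$.

The \emph{off-diagonal rank} $\rho(B)$ of an $n\times n$ matrix $B$ is the
largest rank of a matrix $EB(1-E)$, with $E$ ranging over the diagonal matrices
with entries in $\{0,1\}$. To pass from such idempotents to arbitrary diagonal
matrices, we use a familiar fact about polynomials.

\begin{stmt}{2.3. Lemma}
Let $B_1,\dots,B_n$ be matrices over $\Qb$ of the same size, each of rank at most
$s$. If $\sum_j x_jB_j$ has rank at most $r$ for all
$x\in\{0,1,\dots,s\}^n$, then it has rank at most $r$ for all $x\in\Qb^{\,n}$.
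\end{stmt}

\begin{pf}
If $C$ and $C'$ are square matrices of the same size, the polynomial
$\det(C+tC')$ has degree at most $\rank C'$ in $t$, as one sees by bringing $C'$
into diagonal form by row and column operations. Hence each minor of
$\sum_jx_jB_j$ has degree at most $s$ in each variable. By induction on $n$, such
a polynomial is zero if it vanishes on $\{0,1,\dots,s\}^n$. Apply this to the
minors of size greater than $r$.
\end{pf}

The next lemma is the source of the absolute constant in (1.3).

\begin{stmt}{2.4. Lemma}
For $M\in{\rm GL}_n(\Qb)$ and a diagonal matrix $D$ over $\Qb$, we have
\[
\rho(M^{-1}DM)\le \frac{2\,h(M)}{\log 2}.
\]
\end{stmt}

\begin{pf}
Fix a diagonal idempotent $E$, and put $B=EM^{-1}DM(1-E)$. The matrix $B$ is a
linear combination of matrices of rank at most $1$, with the diagonal entries of
$D$ as coefficients. By Lemma~2.3, it suffices to bound the rank $r$ of $B$ when
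these entries lie in $\{0,1\}$.

In that case $\wedge^rB$ has a non-zero entry in a number field $F$ over which
$M$ is defined, and the product formula yields
\[
\sum_v n_v\log\|{\wedge^r}B\|_v\ge0.
\]
The exterior powers of $E$, $1-E$ and $D$ have norm at most $1$. For finite $v$
we therefore have
\[
\|{\wedge^r}B\|_v\le|M^{-1}|_v\,|M|_v.
\]
For infinite $v$, we use the identity $E(1-E)=0$ to write
\[
B=\tfrac12\,EM^{-1}(2D-1)M(1-E).
\]
As $2D-1$ is diagonal with entries $\pm1$, this gives
\[
\|{\wedge^r}B\|_v\le2^{-r}\,|M^{-1}|_v\,|M|_v.
\]
Summing over all places, we obtain $r\log2\le h(M^{-1})+h(M)=2h(M)$.
\end{pf}

We write $[B,C]=BC-CB$.

\begin{stmt}{2.5. Theorem}
For $M\in{\rm GL}_n(\Qb)$ and diagonal matrices $D$ and $D'$ over $\Qb$, the
inequality $(1.4)$ holds.
\end{stmt}

\begin{pf}
Put $B=M^{-1}DM$. For a diagonal idempotent $E$, the matrix
\[
[B,E]=(1-E)BE-EB(1-E)
\]
has rank at most $2\rho(B)$. A diagonal matrix $D'$ with entries in $\{0,1,2\}$
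is a sum of two diagonal idempotents, so it satisfies
$\rank\,[B,D']\le4\rho(B)$. Now $[B,D']$ is a linear combination of matrices of
rank at most $2$, with the diagonal entries of $D'$ as coefficients. By
Lemma~2.3, the same bound holds for all diagonal $D'$. The theorem follows from
Lemma~2.4.
\end{pf}

\noindent{\bf 2.6. Remark.}
If $h(M)=0$, the theorem says that $M$ normalizes the algebra of diagonal
matrices, so that $M$ has a single non-zero entry in each row. This contains the
classical fact that an orthogonal matrix with integer entries is a signed
permutation matrix. What matters for us is that (1.4) remains non-trivial when
$h(M)$ is a small multiple of $n$.

\section{Recognizing characters}

\noindent
Let $A$ be a finite abelian group of order $n$, written additively. The
characters $\chi:A\to\Qb^*$ form a basis of the space of functions $A\to\Qb$, and
we identify linear operators on this space with their matrices on this basis.
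For $b\in A$, the translation $T_b$ given by $(T_b\varphi)(a)=\varphi(a+b)$ is
diagonal, with entries $\chi(b)$. For a function $f=\sum_\chi c_\chi\chi$,
multiplication by $f$ has the matrix
\[
M_f=\bigl(c_{\chi\psi^{-1}}\bigr)_{\chi,\psi}
   =\Phi^{-1}\cdot{\rm diag}\bigl(f(a)\bigr)_{a\in A}\cdot\Phi,
\qquad \Phi=\bigl(\chi(a)\bigr)_{a,\chi}. \tag{3.1}
\]
Its rank is the number of $a\in A$ with $f(a)\ne0$.

If $f$ is a character, then $M_f$ is a permutation matrix and has height $0$. The
following theorem is an approximate converse. The last part of its proof is the
majority argument known from the linearity test of Blum, Luby and Rubinfeld
[BLR].

\begin{stmt}{3.2. Theorem}
Let $f:A\to\Qb^*$ be a function satisfying
\[
h(M_f)<\frac{\log2}{24}\,n.
\]
Then there exist a character $\chi$ and a constant $c\in\Qb^*$ such that
$f(a)=c\,\chi(a)$ holds for more than $2n/3$ elements $a\in A$.
\end{stmt}

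\begin{pf}
We call a subset of $A$ \emph{small} if it has fewer than $n/3$ elements. Suppose
a function $g$ on $A$ has the property that $\{a:g(a+b)\ne g(a)\}$ is small for
every $b$. Then $g$ is constant outside a small set. Indeed, fewer than $n^2/3$
pairs $(a,a')$ have $g(a')\ne g(a)$, so for some $a$ the set of such $a'$ is
small.

For $b\in A$, put $g_b(a)=f(a+b)/f(a)$. Then we have
$M_f^{-1}T_bM_f=M_{g_b}T_b$, and therefore, for all $b'\in A$,
\[
[M_f^{-1}T_bM_f,\,T_{b'}]=M_{g_b-T_{b'}g_b}\,T_{b+b'}.
\]
By Theorem~2.5 and our hypothesis, this matrix has rank less than $n/3$. Hence
$\{a:g_b(a+b')\ne g_b(a)\}$ is small for every $b'$, and $g_b$ has a constant
value $\chi(b)\in\Qb^*$ outside a small set.

Three small sets do not cover $A$. Evaluating the identity
\[
g_{b+b'}(a)=g_b(a+b')\,g_{b'}(a)
\]
at a suitable $a$, we find $\chi(b+b')=\chi(b)\chi(b')$. Thus $\chi$ is a
character. The function $g=f/\chi$ satisfies $g(a+b)=g(a)$ whenever
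$g_b(a)=\chi(b)$. By the first paragraph, it is constant outside a small set.
\end{pf}

Most of the local factors of $h(M_f)$ can be read off from the values of $f$.

\begin{stmt}{3.3. Lemma}
Let $f:A\to F^*$ be a function, with $F$ a number field containing the values of
all characters of $A$. If $v$ is an infinite place of $F$, or a finite place that
does not divide $n$, we have
\[
|M_f|_v=\prod_{a\in A}\max(1,|f(a)|_v).
\]
\end{stmt}

\begin{pf}
The entries of $\Phi^{-1}$ are the numbers $\chi(a)^{-1}/n$. So $\Phi$ is an
isometry at the finite places not dividing $n$, and $n^{-1/2}\Phi$ is unitary at
the infinite places. By (3.1), we may replace $M_f$ by the diagonal matrix with
entries $f(a)$, for which the formula is clear.
\end{pf}

\section{Cyclotomic extensions}

\noindent
We adjoin roots of unity one prime at a time. Let $p$ be a prime, and $\zeta$ a
root of unity of order $p^k$, with $k\ge1$. In Lemmas 4.2--4.5, we let $K$ be a
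number field that satisfies
\[
\zeta^p\in K,\quad\text{and all places of $K$ above $p$ have ramification index }
\phi(p^{k-1}). \tag{4.1}
\]
Here $\phi$ is Euler's function. For $k=1$, the condition says that $p$ is
unramified in $K$. We put $L=K(\zeta)$ and $m=\phi(p^k)/\phi(p^{k-1})$. Thus $m$
equals $p-1$ for $k=1$, and $p$ for $k\ge2$.

\begin{stmt}{4.2. Lemma}
The extension $L/K$ is cyclic of degree $m$. Let $v$ be a place of $L$ above
$p$, and let $\alpha=\sum_{j=0}^{m-1}a_j\zeta^j$ with $a_j\in K$. Then all
conjugates of $\alpha$ over $K$ have the same absolute value at $v$. If
$|\alpha|_v\le1$, then $|a_j|_v\le1$ for all $j$.
\end{stmt}

\begin{pf}
The group $\Gal(L/K)$ embeds in the cyclic group $\Gal(\Q(\zeta)/\Q(\zeta^p))$ of
order $m$. From $|\zeta-1|_v=p^{-1/\phi(p^k)}$ and (4.1), we see that the
ramification index of $v$ over $K$ is at least $m$. So $L/K$ has degree $m$, it
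is totally ramified at $v$, and $\zeta-1$ is a uniformizer. It follows that
$\Gal(L/K)$ fixes $v$, and that $1,\zeta,\dots,\zeta^{m-1}$ is a basis for the
valuation ring of $L_v$ over that of $K_v$.
\end{pf}

For $k\ge2$ we can take the group $A$ of Section~3 to be the Galois group itself.

\begin{stmt}{4.3. Lemma}
Suppose $k\ge2$. Then every $\alpha\in L^*$ with $h(\alpha)<(\log2)/24$ lies in
$K^*\langle\zeta\rangle$.
\end{stmt}

\begin{pf}
Let $A=\Gal(L/K)$ and $f(\tau)=\tau\alpha$. The characters of $A$ are the maps
$\chi_j:\tau\mapsto\tau(\zeta^j)/\zeta^j$ with $0\le j<p$. In the notation of
Lemma~4.2 we have $f=\sum_ja_j\zeta^j\chi_j$, so the entries of $M_f$ are the
numbers $a_j\zeta^j$.

Let $v$ be a place of $L$ above $p$. If $|\alpha|_v\le1$, these entries are
integral at $v$, and we have $|M_f|_v=1$. If $|\alpha|_v>1$, the same argument
applied to $1/\alpha$ gives $|M_f^{-1}|_v=1$, and (2.2) yields
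$|M_f|_v=\prod_\tau|\tau\alpha|_v$. As all $|\tau\alpha|_v$ are equal, the formula
of Lemma~3.3 holds at $v$ in both cases. It therefore holds at all places, and
we find $h(M_f)=p\,h(\alpha)$.

By Theorem~3.2, there is an index $j$ for which $\tau(\alpha\zeta^{-j})$ takes one
and the same value for more than two thirds of all $\tau\in A$. The elements
$\tau$ giving this value form a coset of the stabilizer of $\alpha\zeta^{-j}$. So
the stabilizer is all of $A$, and $\alpha\zeta^{-j}$ lies in $K$.
\end{pf}

For $k=1$, the Galois group is $(\Z/p\Z)^*$, and the powers of $\zeta$ give
characters of the additive group $\Z/p\Z$. We supply a value at the missing point
$0$, which adds at most $\log p$ to the height.

\begin{stmt}{4.4. Lemma}
Suppose $k=1$ and $p>3$. Then every $\alpha\in L^*$ with
\[
h(\alpha)<\frac{\log2}{24}-\frac{\log p}{p}
\]
lies in $K^*\langle\zeta\rangle$.
\end{stmt}

\begin{pf}
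Let $A=\Z/p\Z$, with characters $\chi_j(a)=\zeta^{ja}$. For $a\ne0$, let
$\tau_a\in\Gal(L/K)$ be the automorphism sending $\zeta$ to $\zeta^a$. Define $f$
by $f(a)=\tau_a\alpha$ for $a\ne0$, and $f(0)=1$. Note that $1/f$ is the function
associated in this way to $1/\alpha$. If $\delta$ denotes the characteristic
function of $\{0\}$, we have
\[
f=\sum_ja_j\chi_j+\Bigl(1-\sum_ja_j\Bigr)\delta,
\qquad \delta=\frac1p\sum_\chi\chi.
\]
Hence $M_f=B+tJ$, where the entries of $B$ are $0$ or one of the $a_j$, all
entries of $J$ are $1$, and $t=(1-\sum_ja_j)/p$.

Let $v$ be a place of $L$ above $p$, and suppose first that $|\alpha|_v\le1$. Then
$B$ is integral at $v$, and $|t|_v\le p$. As $J$ has rank $1$, each minor of
$M_f$ is a polynomial of degree at most $1$ in $t$ whose coefficients are
integral at $v$. This gives $|M_f|_v\le p$. If $|\alpha|_v>1$, we apply this to
$1/\alpha$ and use (2.2). In both cases we obtain
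\[
|M_f|_v\le p\prod_{a\in A}\max(1,|f(a)|_v).
\]
Combining this with Lemma~3.3 at the other places, we find
\[
h(M_f)\le(p-1)h(\alpha)+\log p<\frac{\log2}{24}\,p.
\]

By Theorem~3.2, there is an index $j$ for which $\tau_a(\alpha\zeta^{-j})$ takes
one and the same value for more than $2p/3-1$ non-zero elements $a$. This is
more than half of the $p-1$ elements of $\Gal(L/K)$. As in the previous proof, it
follows that $\alpha\zeta^{-j}$ lies in $K$.
\end{pf}

Lemma~4.4 is empty for small $p$. For these primes, the argument of Amoroso and
Dvornicich [AD] based on (1.2) is strong enough.

\begin{stmt}{4.5. Lemma}
Suppose $k=1$ and $p>2$. Then every $\alpha\in L^*$ with
\[
h(\alpha)<\frac{\log(p/2)}{2p}
\]
lies in $K^*\langle\zeta\rangle$.
\end{stmt}

\begin{pf}
Let $\tau$ generate $\Gal(L/K)$, and put $\beta=\alpha^p-(\tau\alpha)^p$. We claim
that
\[
|\beta|_v\le c_v\max(1,|\alpha|_v)^p\max(1,|\tau\alpha|_v)^p
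\]
holds with $c_v=2$ for infinite $v$, with $c_v=1/p$ for $v$ above $p$, and with
$c_v=1$ otherwise. Only the places above $p$ need an argument. If
$|\alpha|_v\le1$, then by Lemma~4.2 both $\alpha^p$ and $(\tau\alpha)^p$ are
congruent to $\sum_ja_j^p$ modulo $p$. If $|\alpha|_v>1$, apply this to $1/\alpha$
and multiply by $(\alpha\cdot\tau\alpha)^p$.

If $\beta$ were non-zero, the product formula would give
$2p\,h(\alpha)\ge\log(p/2)$. So we have $\beta=0$, and $\tau\alpha=\zeta^i\alpha$
for some $i$. Write $\tau\zeta=\zeta^a$. As $a\not\equiv1\bmod p$, we can solve
$j(a-1)\equiv i\bmod p$, and then $\alpha\zeta^{-j}$ is fixed by $\tau$.
\end{pf}

A prime is said to be unramified in a field $K\subset\Qb$ if it is unramified in
every number field contained in $K$.

\begin{stmt}{4.6. Theorem}
Let $K$ be a subfield of $\Qb$, and $P$ a set of primes that are unramified
in~$K$. Then every $\alpha\in K(\mu_P)^*$ with $h(\alpha)<1/120$ lies in
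$K^*\mu_P$.
\end{stmt}

\begin{pf}
There are a number field $K_0\subset K$ and a root of unity $\zeta_N\in\mu_P$ of
order $N$ with $\alpha\in K_0(\zeta_N)$. We prove
$\alpha\in K_0^*\langle\zeta_N\rangle$ by induction on $N$, the case $N=1$ being
trivial.

For $N>1$, choose a prime $p$ dividing $N$. Let $p^k$ be the largest power of $p$
dividing $N$, and let $\zeta\in\langle\zeta_N\rangle$ have order $p^k$. As $p$ is
unramified in $K_0$, the field $K_1=K_0(\zeta_N^p)$ satisfies (4.1), and we have
$K_0(\zeta_N)=K_1(\zeta)$. We claim that $\alpha$ lies in
$K_1^*\langle\zeta\rangle$.

For $k\ge2$ this is Lemma~4.3, since $(\log2)/24>0.0288>1/120$. For $p^k=2$ we
have $K_1(\zeta)=K_1$. For $k=1$ and $p>280$, Lemma~4.4 applies because of
\[
\frac{\log2}{24}-\frac{\log p}{p}>0.0288-0.0202>\frac1{120}.
\]
For $k=1$ and $3\le p\le280$ we use Lemma~4.5. The function $\log(x/2)/(2x)$
increases up to $x=2e$ and then decreases. Its values at $3$ and $280$ exceed
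$0.067$ and $0.0088$, so it is larger than $1/120$ on the whole interval. This
proves the claim.

We can now write $\alpha=\alpha_1\zeta^j$ with $\alpha_1\in K_1^*$. As
$h(\alpha_1)=h(\alpha)$ and $\zeta_N^p$ has order $N/p$, the induction hypothesis
applies to $\alpha_1$.
\end{pf}

\noindent{\bf 4.7. Remark.}
We have not tried to optimize the constant. The example in [AD] shows that,
already for $K=\Q$, it cannot be replaced by a number larger than
$(\log7)/12\doteq0.162$.

\section{The Bogomolov property}

\noindent
Multiplication by a root of unity does not change the height. Theorem~4.6
therefore has the following consequence.

\begin{stmt}{5.1. Theorem}
Let $K$ be a subfield of $\Qb$, and $P$ a set of primes that are unramified
in~$K$. Then the height assumes the same values below $1/120$ on $K(\mu_P)^*$ as
on $K^*$. In particular, we have
\[
\min\bigl(\lambda(K),\tfrac1{120}\bigr)\le\lambda(K(\mu_P))\le\lambda(K),
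\]
and $K(\mu_P)$ has the Bogomolov property if and only if $K$ has it.
\hfill$\square$
\end{stmt}

For a number field $K$, this means that any lower bound of Lehmer type for the
heights in $K$ carries over to $K(\mu_P)$ without loss, as long as it is below
$1/120$. For the full cyclotomic extension, the question is reduced to the
ramified primes.

\begin{stmt}{5.2. Corollary}
Suppose $K\subset\Qb$ is unramified outside a set of primes $S$. Then
$K\cdot\Qab$ has the Bogomolov property if and only if $K(\mu_S)$ has it.
\end{stmt}

\begin{pf}
Apply Theorem~5.1 to the field $K(\mu_S)$ and the complement $P$ of $S$.
\end{pf}

The gap persists if we measure heights modulo the group
\[
\Gamma=\{\gamma\in\Qb^*:\gamma^m\in K^*\text{ for some }m\ge1\}
\]
of all radicals over $K$. Heights modulo a divisible group are the subject of
R\'emond's generalization [RE] of Lehmer's problem, where the group has finite
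rank. Our group $\Gamma$ has infinite rank.

\begin{stmt}{5.3. Theorem}
Let $K$ and $P$ be as in Theorem~$5.1$, and suppose that $\alpha\in K(\mu_P)^*$
is not in $\Gamma$. Then we have $h(\alpha\gamma)\ge1/240$ for all
$\gamma\in\Gamma$.
\end{stmt}

\begin{pf}
Suppose $h(\alpha\gamma)<1/240$, and let $\sigma\in\Gal(\Qb/K)$. As
$\sigma\gamma/\gamma$ is a root of unity, we have
$h(\sigma\alpha/\alpha)\le2h(\alpha\gamma)<1/120$. Theorem~4.6 gives
$\sigma\alpha/\alpha=\zeta x$ with $\zeta\in\mu_P$ and $x\in K^*$. The norm of
$\sigma\alpha/\alpha$ from the finite abelian extension $K(\alpha,\zeta)$ to $K$
equals $1$, so a positive power of $x$ is a root of unity. Thus each of the
finitely many quotients $\sigma\alpha/\alpha$ is a root of unity, and a positive
power of $\alpha$ lies in $K$. This contradicts $\alpha\notin\Gamma$.
\end{pf}

\noindent{\bf 5.4. Example.}
Let $P$ be any set of primes, and let $K_P$ be the compositum of all totally real
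number fields in which the primes in $P$ are unramified. Schinzel [SC] proved
that every totally real number different from $0$ and $\pm1$ has height at least
$\frac12\log\frac{1+\sqrt5}2\doteq0.24$. By Theorem~5.1, we have
\[
\lambda(K_P(\mu_P))\ge\tfrac1{120}
\]
for every $P$. If $P$ omits a prime $q$, then $K_P$ contains the $\Z_q$-extension
of $\Q$, so its local degrees are unbounded at every prime.

\section{Ramified primes}

\noindent
The hypothesis on $P$ enters our proof only through Lemma~4.2, but it cannot be
omitted. The examples below are variants of those of Amoroso and Nuccio [AN] and
of [ADZ].

\medskip\noindent
{\it Failure at a single prime.}
Put $\theta=(2+i)/(2-i)$, and let $\theta_n$ be a $2^n$-th root of $\theta$. It
has height $2^{-n-1}\log5$, and all its conjugates have absolute value $1$. The
numbers $\theta_n+\theta_n^{-1}$ and $(\theta_n-\theta_n^{-1})/i$ are therefore
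totally real, and they generate a field that is unramified outside $2$ and $5$.
If $P$ is the set of primes different from $2$ and $5$, it follows that $K_P(i)$
contains all $\theta_n$. So $K_P(\mu_P)$ has the Bogomolov property by
Example~5.4, and loses it when we adjoin a fourth root of unity.

There is nothing special about the prime $2$. If $K$ is the field of all totally
real numbers, then $K(\mu_{\{p\}})=K(i)$ for every prime $p$. Here $K$ has the
Bogomolov property and $K(i)$ does not.

\medskip\noindent
{\it Radical extensions.}
R\'emond's conjecture [RE] predicts a gap, outside the radicals of the powers of
$2$, in the field generated by all roots of unity and all roots of $2$. This field
contains $K(\zeta_p)$ for $K=\Q(2^{1/p})$. As $p$ ramifies in $K$, our method does
not apply, and we prove nothing about this case.

\section{Numbers with central inertia}

\noindent
For an algebraic number $\alpha$, let $G_\alpha$ be the Galois group over $\Q$ of
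the normal closure of $\Q(\alpha)$. We call a prime $p$ \emph{central} for
$\alpha$ if its inertia groups lie in the center of $G_\alpha$. For cyclotomic
numbers, all primes are central. The result of [ADZ] quoted in the Introduction
uses a prime at which a bounded power of Frobenius is central. The following
theorem makes no assumption on Frobenius elements, and none on the primes that
are not central.

\begin{stmt}{7.1. Theorem}
Let $\alpha\in\Qb^*$ satisfy $h(\alpha)<1/120$. Then there is a root of unity
$\zeta$ such that every prime that is central for $\alpha$ is unramified in
$\Q(\zeta\alpha)$.
\end{stmt}

\begin{pf}
Let $L$ be the normal closure of $\Q(\alpha)$, and $P$ the finite set of central
primes that ramify in $L$. For $p\in P$, a decomposition group at $p$ has a
central subgroup with cyclic quotient, so it is abelian. By the local
Kronecker--Weber theorem, the completion of $L$ at a place above $p$ is contained
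in $\Q_p^{\rm nr}(\zeta_{p^k})$ for some $k=k(p)\ge1$. Here $\Q_p^{\rm nr}$ is
the maximal unramified extension of $\Q_p$. Put $N=\prod_{p\in P}p^{k(p)}$ and
$L'=L(\zeta_N)$.

The group $\Gal(L'/\Q)$ embeds in $G_\alpha\times(\Z/N\Z)^*$, so its inertia group
$I_p$ at $p\in P$ is central. The compositum of $\Q_p^{\rm nr}$ with a completion
of $L'$ above $p$ is $\Q_p^{\rm nr}(\zeta_{p^{k(p)}})$. Hence $I_p$ maps
isomorphically to the factor $(\Z/p^{k(p)}\Z)^*$ of $(\Z/N\Z)^*$. The central
subgroup $H$ generated by these groups $I_p$ has order at most $\phi(N)$ and maps
onto $(\Z/N\Z)^*$, so it maps isomorphically to it.

Let $K$ be the fixed field of $H$. As no non-trivial element of $H$ fixes
$\zeta_N$, we have $L'=K(\zeta_N)$. The primes in $P$ are unramified in $K$ by
construction. The other central primes are unramified in $L'$, and therefore in
$K$. By Theorem~4.6, we have $\zeta\alpha\in K$ for some $\zeta\in\mu_P$.
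\end{pf}

If $G_\alpha$ is abelian, then $\Q(\zeta\alpha)$ is unramified at all primes, and
therefore equal to $\Q$. A non-zero rational number of height less than $\log2$
is $\pm1$, so $\alpha$ is a root of unity. In this case Theorem~7.1 is the theorem
of Amoroso and Dvornicich, with a smaller constant.

\end{document}
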